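\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\dsum}[1]{d_{\rm sum}(#1)}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MSDS}{\textsc{Max-Sum Diverse Solutions}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}

\title{A Short Proof of the Approximation Framework for Finding Diverse Solutions in Combinatorial Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list of solutions to a combinatorial problem offers a real choice only if its members differ substantially.
Hanaka et al.\ showed that a top-$k$ enumeration algorithm suffices to find $k$ distinct solutions whose sum of pairwise weighted Hamming distances is at least $\max(1-2/k,1/2)$ times the optimum.
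Their proof invokes two nontrivial analyses, one of a local search and one of a greedy algorithm.
We give a short self-contained proof that needs neither.
A single algorithm handles every $k$: it repeatedly drops the solution nearest to the others and then adds the solution furthest from those that remain.
Its analysis rests on the fact that a product of two consecutive integers is non-negative.
It also reduces the number of enumeration calls from $O(k^2\log k)$ to $O(k\log k)$.
\end{abstract}

\section{Introduction}

An optimization model rarely records everything its user cares about, so it is often better to offer several feasible solutions than one.
A common way to keep these alternatives apart is to maximize the sum of their pairwise Hamming distances.
This is a dispersion problem in which the points, being the feasible solutions, are too numerous to list.

Hanaka, Kiyomi, Kobayashi, Kobayashi, Kumabe, Kurita, and Otachi~\cite{Hanaka} reduced the problem to enumeration.
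Suppose that the $k$ heaviest feasible subsets of a ground set $E$ can be found in $O((|E|+k)^c)$ time for arbitrary real weights.
Their main theorem~\cite[Theorem~7]{Hanaka} then gives a $\max(1-2/k,1/2)$-approximation in $O((|E|+k)^c|E|k^2\log k)$ time.
It also gives a polynomial-time approximation scheme (PTAS) if the problem is solvable in polynomial time for every constant $k$.
Independently, Gao et al.~\cite{Gao} gave a framework with factor $1/2$ that also takes the quality of the solutions into account.

Most of the work behind this theorem is done by two cited results.
The factor $1-2/k$ comes from the local search of Cevallos, Eisenbrand, and Zenklusen~\cite{CEZ} for distances of negative type.
Its analysis averages the gains of many swaps.
Each gain has a correction term, the distance between the entering and the leaving point, and these terms are bounded by a separate lemma.\footnote{This description follows the preprint~\cite{CEZpre}, which treats matroid constraints and obtains $1-5/k$. The sharper factor of the journal version is taken from its statement in~\cite{Hanaka}; we have not consulted that version.}
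The factor $1/2$, needed for $k=2,3$, comes from a second algorithm, the greedy one, analyzed by Birnbaum and Goldman~\cite{BG} and again by Borodin et al.~\cite{Borodin}.
Later work follows the same route.
G\'alvez et al.~\cite{Galvez} run the same local search with $O(k^2\log k)$ furthest-solution computations and quote the factor $\max(1-2/(k+1),1/2)$.
Goswami and Srinivasan~\cite{GS}, following Austrin et al.~\cite{Austrin}, combine the greedy algorithm and the local search for approximate oracles.

We prove the theorem directly, with the factor $\max(1-2/(k+1),1/2)$.
The idea is to drop a solution \emph{first} and then measure all distances to the same $k-1$ remaining solutions.
This has two effects.
No correction term arises, so there is nothing to bound.
Moreover, the comparison with an optimum is now between $k$ sets and $k-1$ sets, which is exactly the shape of a classical inequality with a one-line proof.
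The resulting bound tends to $k/(k+2)$, which is at least both $1-2/k$ and $1/2$.
Thus the greedy algorithm and the theory of negative type both drop out of the proof.

Several ingredients are not ours.
Lemma~\ref{lem:polygon} is a polygonal (hypermetric) inequality, which goes back to Deza and to Kelly~\cite{Kelly}; see~\cite{DL}.
The search for a furthest solution in Lemma~\ref{lem:time} is that of~\cite{Hanaka}.
Pairing the current solutions with the optimal ones and letting a gap shrink geometrically are standard, and both appear in~\cite{CEZpre}.
Exchanging the element of least contribution is a known heuristic rule; see Duarte and Mart\'{\i}~\cite{DM}.
Our contribution is the analysis of this rule in Lemma~\ref{lem:round} and its combination with the polygonal inequality, which we have not seen elsewhere.

Section~\ref{sec:prel} fixes notation and proves the inequality.
Section~\ref{sec:framework} gives the algorithm and completes the proof of the theorem.
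Section~\ref{sec:appl} discusses consequences, and Section~\ref{sec:concl} closes with a question.

\section{Preliminaries}\label{sec:prel}

Let $E$ be a finite set with weights $w\colon E\to\mathbb R_{>0}$.
For any weight function, the weight of a set is the sum of the weights of its elements.
The \emph{weighted Hamming distance} of $X,Y\subseteq E$ is $d(X,Y)=w(X\mathbin{\triangle}Y)$.
For a family $\cY$ of subsets of $E$, write
\[
 d(X,\cY)=\sum_{Y\in\cY}d(X,Y)
 \qquad\text{and}\qquad
 \dsum{\cY}=\frac12\sum_{Y\in\cY}d(Y,\cY).
\]
Thus $\dsum{\cY}$, the \emph{sum diversity}, counts each unordered pair once.
Adding a new member $X$ to $\cY$ raises it by $d(X,\cY)$.

\begin{definition}[\MSDS]
Given $E$, $w$, an integer $k$, and an implicitly described family $\cX\subseteq 2^E$ of \emph{feasible solutions}, find $\cY\subseteq\cX$ with $|\cY|=k$ that maximizes $\dsum{\cY}$.
\end{definition}

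We denote the optimal value by $\OPT$.
We assume $2\le k\le|\cX|$, since the problem is trivial for $k=1$ and has no solution for $k>|\cX|$.
A \emph{top-$k$ enumeration algorithm} receives any $w'\colon E\to\mathbb R$ and lists $k$ distinct feasible solutions such that no unlisted feasible solution has larger $w'$-weight than a listed one.
Arithmetic operations on weights take unit time.

\subsection{A polygonal inequality}

\begin{lemma}\label{lem:polygon}
Let $\cO$ and $\cR$ be families of $k$ and $k-1$ subsets of $E$, respectively, which may share members. Then
\[
 \dsum{\cO}+\dsum{\cR}\le\sum_{X\in\cO}d(X,\cR).
\]
\end{lemma}
\begin{proof}
Suppose that $e\in E$ lies in $p$ members of $\cO$ and in $q$ members of $\cR$.
The coefficient of $w(e)$ on the right, minus its coefficient on the left, is
\[
 \bigl[p(k-1-q)+(k-p)q\bigr]-\bigl[p(k-p)+q(k-1-q)\bigr]=(p-q)(p-q-1).
\]
This is a product of two consecutive integers, so it is non-negative.
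\end{proof}

\section{A framework with one exchange per round}\label{sec:framework}

Our method is Algorithm~\ref{alg:main}, in which ties are broken arbitrarily.
Since $B\notin\cR$, the family $\cY$ always consists of $k$ distinct feasible solutions.

\begin{algorithm}[ht]
\caption{Drop the nearest solution, then add the furthest.}\label{alg:main}
$\cY\gets$ any $k$ distinct members of $\cX$\;
\For{$i=1,\dots,\lceil 2k\ln k\rceil$}{
  choose $A\in\cY$ minimizing $d(A,\cY)$, and set $\cR\gets\cY\setminus\{A\}$\;
  choose $B\in\cX\setminus\cR$ maximizing $d(B,\cR)$, and set $\cY\gets\cR\cup\{B\}$\;
}
\Return $\cY$\;
\end{algorithm}

The next lemma records what the two choices achieve.
Dropping $A$ costs little, and if adding $B$ gains little, then no $k$ feasible solutions are far from $\cR$.

\begin{lemma}\label{lem:round}
Suppose that a round changes the sum diversity from $f$ to $f+\delta$.
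Then, for every $\cO\subseteq\cX$ with $|\cO|=k$, the family $\cR$ of this round satisfies
\[
 \dsum{\cR}\ge\Bigl(1-\frac2k\Bigr)f
 \qquad\text{and}\qquad
 \sum_{X\in\cO}d(X,\cR)\le 2f+k\delta.
\]
\end{lemma}
\begin{proof}
Let $\cY=\{Y_1,\dots,Y_k\}$ be the family at the start of the round.
The numbers $d(Y_i,\cY)$ sum to $2f$, and $d(A,\cY)$ is the smallest of them.
Hence $\dsum{\cR}=f-d(A,\cY)\ge f-2f/k$.

Next, $\delta=d(B,\cR)-d(A,\cY)$.
This is non-negative, because $A$ is a candidate for $B$ and $d(A,\cY)=d(A,\cR)$.
Number the members $X_1,\dots,X_k$ of $\cO$ so that $X_i=Y_i$ whenever $X_i\in\cY$.
If $X_i\in\cY$, then $d(X_i,\cR)\le d(Y_i,\cY)$ since $\cR\subseteq\cY$.
Otherwise $X_i$ is a candidate for $B$, and so
\[
 d(X_i,\cR)\le d(B,\cR)=d(A,\cY)+\delta\le d(Y_i,\cY)+\delta.
\]
In both cases $d(X_i,\cR)\le d(Y_i,\cY)+\delta$. Summing over $i$ finishes the proof.
\end{proof}

It remains to carry out a round without listing $\cX$.

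\begin{lemma}\label{lem:time}
A round can be executed with one top-$k$ enumeration and $O(k|E|)$ additional time.
\end{lemma}
\begin{proof}
For a family $\mathcal S$, let $n(e)$ be the number of its members containing $e$.
Counting the contribution of each element gives, for all $X\subseteq E$,
\begin{equation}\label{eq:linear}
 d(X,\mathcal S)=w'(X)+\sum_{e\in E}w(e)n(e),
 \qquad\text{where } w'(e)=w(e)\bigl(|\mathcal S|-2n(e)\bigr).
\end{equation}
The last sum is independent of $X$.
With $\mathcal S=\cY$, we therefore find $A$ in $O(k|E|)$ time.
With $\mathcal S=\cR$, we see that $B$ should be a $w'$-heaviest member of $\cX\setminus\cR$.
As $|\cR|<k$, the top-$k$ list for $w'$ has a member outside $\cR$, and the heaviest such member serves as $B$.
Storing the incidence vectors of $\cR$ in a binary trie identifies it in $O(k|E|)$ time.
\end{proof}

These lemmas yield the main theorem of~\cite{Hanaka}.

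\begin{theorem}\label{thm:main}
Suppose that $\cX\subseteq2^E$ has a top-$k$ enumeration algorithm running in $T=O((|E|+k)^c)$ time.
Then Algorithm~\ref{alg:main} approximates \MSDS{} with factor
\[
 \max\Bigl(1-\frac{2}{k+1},\frac12\Bigr)\ \ge\ \max\Bigl(1-\frac2k,\frac12\Bigr).
\]
It runs in $O((T+k|E|)\,k\log k)$ time, and hence in $O((|E|+k)^c|E|k^2\log k)$ time.
If, in addition, the problem can be solved exactly in polynomial time for every constant $k$, then it has a PTAS.
\end{theorem}
\begin{proof}
Let $\cO$ be optimal, and consider a round that changes the sum diversity from $f$ to $f+\delta$.
Lemmas~\ref{lem:polygon} and~\ref{lem:round} give
\begin{equation}\label{eq:chain}
 \OPT+\Bigl(1-\frac2k\Bigr)f\ \le\ \dsum{\cO}+\dsum{\cR}\ \le\ \sum_{X\in\cO}d(X,\cR)\ \le\ 2f+k\delta.
\end{equation}
In terms of the gap $g=\frac{k}{k+2}\OPT-f$, this says $\delta\ge\frac{k+2}{k^2}g$.
The new gap $g-\delta$ is thus at most $\rho g$, where $\rho=1-\frac{k+2}{k^2}$ satisfies $0\le\rho\le1-\frac1k$.
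The initial gap is at most $\frac{k}{k+2}\OPT$, so after $t=\lceil2k\ln k\rceil$ rounds,
\[
 \dsum{\cY}\ge(1-\rho^t)\,\frac{k}{k+2}\,\OPT.
\]
For $k=2$ we have $\rho=0$, and the factor is $1/2$.
For $k\ge3$ we use $\rho^t\le e^{-t/k}\le k^{-2}$, and the factor is at least
\[
 \frac{k^2-1}{k(k+2)}\ge\frac{k^2-1}{(k+1)^2}=1-\frac{2}{k+1}\ge\frac12.
\]

One enumeration with $w'=0$ supplies the initial family, so the running time follows from Lemma~\ref{lem:time}.
Finally, to obtain factor $1-\varepsilon$ for a fixed $\varepsilon>0$, run the exact algorithm if $k<2/\varepsilon$ and Algorithm~\ref{alg:main} otherwise.
\end{proof}

The short argument loses nothing in the limit: $k/(k+2)$ is exactly the worst ratio of a family that no single swap improves.
Inequality~\eqref{eq:chain} with $\delta=0$ shows that the ratio is never smaller.
To attain it, we realize the familiar example of two equilateral clusters by sets.
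Let $E$ consist of the cells of a $k\times k$ grid, of weight $1$, and of elements $e_1,\dots,e_k$, of weight $2$.
Let the feasible solutions be the $k$ rows and the $k$ sets $X_j=(\text{column }j)\cup\{e_j\}$.
Two different sets $X_j$ are at distance $2k+4$, and all other pairs are at distance $2k$.
Hence no single swap improves the family of rows, whose value is $\frac{k}{k+2}\OPT$.

\section{Applications of the framework}\label{sec:appl}

\subsection{Diverse solutions}

Theorem~\ref{thm:main} has the same hypotheses as the original theorem.
It can therefore replace that theorem in all the applications in~\cite[Section~4]{Hanaka}: the constant-factor algorithms for matchings and common bases of two matroids, and the PTASes for minimum cuts and interval schedulings.
The problem-specific subroutines are unchanged, and the enumeration is called $O(k\log k)$ times instead of $O(k^2\log k)$ times.

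\subsection{Distances of negative type}

The simplification is not confined to Hamming distances.
Lemma~\ref{lem:round} uses only that $d$ is symmetric, non-negative, and zero on the diagonal.
Such a function on a finite set $\cX$ is of \emph{negative type} if $\sum_{X,Y\in\cX}b_Xb_Y\,d(X,Y)\le0$ for all real vectors $b$ with $\sum_Xb_X=0$.
We recover the guarantee of~\cite{CEZ} on which~\cite{Hanaka} relies, now for Algorithm~\ref{alg:main}.

\begin{corollary}
For a distance of negative type on $n$ explicitly given points, Algorithm~\ref{alg:main} has factor $1-2/k$ and can be run with $O(nk\log k)$ distance evaluations and arithmetic operations.
\end{corollary}
\begin{proof}
Let $\cO$ be optimal. The choice $b=(k-1)\mathbf 1_{\cO}-k\mathbf 1_{\cR}$ gives a substitute for Lemma~\ref{lem:polygon}:
\[
 \frac{k-1}{k}\OPT+\frac{k}{k-1}\dsum{\cR}\le\sum_{X\in\cO}d(X,\cR).
\]
With Lemma~\ref{lem:round}, this yields $\delta\ge g/(k-1)$ for the gap $g=(1-1/k)^2\OPT-f$.
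The final gap is therefore at most $(1-\frac1{k-1})^{\lceil2k\ln k\rceil}\OPT\le\OPT/k^2$, and $(1-1/k)^2-1/k^2=1-2/k$.
For the cost, store $d(X,\cY)$ for every point $X$.
These values take $O(nk)$ operations to initialize and $O(n)$ to update after a deletion or an insertion.
\end{proof}

\section{Conclusion}\label{sec:concl}

The approximation framework of Hanaka et al.\ follows from one exchange rule and the single chain of inequalities~\eqref{eq:chain}.
The example in Section~\ref{sec:framework} shows that improving single swaps from an arbitrary start cannot guarantee more than $k/(k+2)$.
When repeated solutions are allowed, a different method gives the factor $(1-\varepsilon)(1-1/k)$~\cite[Section~5]{Hanaka}; we have not treated that variant.
It would be interesting to know whether an equally short argument reaches $1-1/k$ for distinct solutions.

\end{document}
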